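# A short proof of the Glendinning–Sidorov theorem on the doubling map with a hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glendinning and Sidorov determined the holes for which the survivor set of the doubling map has positive Hausdorff dimension. We deduce their theorem from one elementary lemma. It gives a countable family of holes whose survivors are, up to preimages and rational points, all the concatenations of two words. Comparing an arbitrary hole with these gives both directions of the theorem, including the critical case.

## 1. Statements and background

Let $f(x)=2x$ on $[0,\frac12]$ and $f(x)=2x-1$ on $(\frac12,1]$. For an open interval $H$, let $J(H)$ be the set of points whose orbit misses $H$. For $0<a<\frac12$ put
$$\chi(a)=\sup\{b\in(a,1): J(a,b)\text{ is uncountable}\}.$$
This function is nondecreasing.

For a binary word $w$, let $|w|$ be its length, $|w|_1$ its number of ones, and $\langle w\rangle=\sum_i w_i2^{-i}$. Words act on $[0,1]$ by prefixing binary digits:
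$$wy=\langle w\rangle+2^{-|w|}y .$$
For nonempty $w$ this is an increasing contraction, whose fixed point we write $w^\infty$. Thus $st^\infty$ is the real number with expansion $sttt\cdots$.

A **pair** is a node of the ternary tree whose root is the pair of words $(0,1)$, and in which $(s,t)$ has the three children listed below. The **path** of $a\in(0,\frac12)$ starts at the root and chooses its moves by the last column.

| Move | Child of $(s,t)$ | Chosen when |
|---|---|---|
| L | $(s,\ ts)$ | $a<(st)^\infty$ |
| M | $(st,\ ts)$ | $(st)^\infty\le a\le st(ts)^\infty$ |
| R | $(st,\ t)$ | $st(ts)^\infty<a$ |

**Theorem 1.** *Let $0<a<\frac12$ have path $(s_k,t_k)_{k\ge0}$. Then*
$$\chi(a)=\lim_{k\to\infty}t_ks_k^\infty .$$
*For $a<b<1$, we have $\dim_HJ(a,b)>0$ if and only if $b<\chi(a)$.*

To state the formula of Glendinning and Sidorov we need their notation. A word is *balanced* if the numbers of ones in any two factors of equal length differ by at most one. A finite word $w$ is *cyclically balanced* if $www\cdots$ is balanced.

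For $r=p/q\in(0,1)$ in lowest terms, consider the cyclically balanced words of length $q$ with $p$ ones. Let $\omega_r^-$ be the lexicographically largest one beginning with 0, and $\omega_r^+$ the smallest one beginning with 1. Let $\rho_r$ be the substitution $0\mapsto\omega_r^-$, $1\mapsto\omega_r^+$. For $n\ge0$ and rationals $r_1,\dots,r_n\in(0,1)$, put
$$S_n=\rho_{r_1}\cdots\rho_{r_n}(0),\qquad T_n=\rho_{r_1}\cdots\rho_{r_n}(1),\qquad Q_n=|S_n|=|T_n|,$$
$$\Delta(r_1,\dots,r_n)=[S_n^\infty,S_nT_n^\infty],\qquad \widetilde\Delta(r_1,\dots,r_n)=[S_nT_nS_n^\infty,S_nT_n^\infty].$$

**Theorem 2.** *Every $a\in(0,\frac12)$ falls under one of the following cases, for suitable rationals $r_i$.*

* **(A)** *$a\in[S_n^\infty,S_nT_nS_n^\infty]$. Then $\chi(a)=T_nS_n^\infty$. For $n\ge1$, the function $\chi$ is strictly smaller to the left of this interval and strictly larger to its right.*
* **(B)** *$a\in\widetilde\Delta(r_1,\dots,r_n)\setminus\bigcup_r\Delta(r_1,\dots,r_n,r)$. Then $\chi(a)=a+(1-2^{-Q_n})(\langle T_n\rangle-\langle S_n\rangle)$.*
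* **(C)** *$a\in\widetilde\Delta(r_1,\dots,r_n)$ for all $n$. Then $a=\lim\langle S_n\rangle$ and $\chi(a)=\lim\langle T_n\rangle$.*

For $n=0$, case (A) says that $\chi=\frac12$ on $(0,\frac14]$, and case (B) says that $\chi(a)=a+\frac14$. Together, Theorems 1 and 2 contain the main theorem of [GS] (Theorem 1.2) and all of Theorem 2.13 there, to which it refers.

### Previous proofs

Labarca and Moreira [LM] studied this threshold for Lorenz maps. Glendinning and Sidorov [GS] quote from [LM] that positive dimension is equivalent to $b<\chi(a)$, and then compute $\chi$. They use Sidorov's results on supercritical holes [S], a composition theorem for extremal pairs, a construction of subshifts of positive entropy, a separate countability argument, and a totient series identity.

The simplest treatment I know is that of Komornik, Steiner and Zou [KSZ]. They code both endpoints of the hole by sequences of the three substitutions corresponding to L, M and R. They follow extremal shifts through these substitutions and classify the survivor set by comparing the two codes. They also distinguish the trivial, countable and uncountable cases of zero entropy. This account is from memory, and I could not search for later work.

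The three moves and the associated partition of parameters in Section 4 are taken from [KSZ]. The moves L and R are the classical rules for standard words, written in reverse. Decomposition (2) below is the usual renormalization picture for Lorenz maps, also used in [GS].

### What is new

The contribution is the proof, which is simpler in three ways.

1. **One lemma gives everything.** Positive dimension, zero dimension at the threshold and countability beyond it all follow from Lemma 3. No result about maps with holes is quoted.
2. **The lemma treats the three moves together.** The single inequality (4) replaces the theory of extremal pairs. One observation, that an aperiodic block sequence contains $stt$ or $tss$, replaces desubstitution move by move.
3. **All parameters are treated together.** Only $a$ is coded, and the proof of Theorem 1 has no separate periodic, Sturmian or infinitely renormalizable cases. Such cases arise only when we evaluate the limit to obtain Theorem 2.

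Theorem 1 uses one outside result, the Moran–Hutchinson formula [H]: if two similarities with ratios $c_1,c_2\in(0,1)$ map a nonempty open interval onto disjoint subintervals of itself, then their attractor has Hausdorff dimension $d$, where $c_1^d+c_2^d=1$.

## 2. The gap lemma

Rational points affect neither dimension nor uncountability, so we work with $K(H)=J(H)\setminus\mathbb Q$. An irrational number has a unique binary expansion. This expansion is not eventually periodic, and $f$ shifts it.

In every pair, $s$ begins with 0 and $t$ begins with 1. Hence $sy\le\frac12\le ty$ for all $y$, and
$$s^\infty<(st)^\infty<\tfrac12<(ts)^\infty<t^\infty. \tag{1}$$
Attach to the pair the intervals
$$U=[s^\infty,t^\infty],\qquad G=(st^\infty,ts^\infty).$$
We call $G$ its **gap**. The gap of the root is empty. Since the contractions $s$ and $t$ fix the endpoints of $U$,
$$U=sU\cup G\cup tU,\qquad\text{and}\qquad sy\le y\le ty\quad\text{for } y\in U. \tag{2}$$
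Let $C\subset U$ be the set of irrationals whose expansion is a concatenation of the blocks $s$ and $t$.

Primes will refer to a child of $(s,t)$. We always have $s'\in\{s,st\}$ and $t'\in\{t,ts\}$. So $U'\subset U$ by (1), and then $s'U'\subset sU$ and $t'U'\subset tU$. Thus
$$[(st)^\infty,(ts)^\infty]\subset U'\subset U,\qquad s't'^\infty\le st^\infty,\qquad ts^\infty\le t's'^\infty. \tag{3}$$
In particular $G\subset G'$.

**Lemma 3.** *For every pair:*

* *(a) $C\subset K(G)$;*
* *(b) every point of $K(G)$ has an iterate in $C$.*

*Proof.* (a) We show by induction down the tree that
$$uy\notin(sy,ty)\quad\text{for all }y\in U\text{ and all nonempty suffixes }u\text{ of }s\text{ or }t. \tag{4}$$
This suffices, because every iterate of a point of $C$ has this form $uy$, and $G\subset(sy,ty)$.

At the root, $u$ is $s$ or $t$, so (4) holds. Now take a child, a point $y\in U'$, and a nonempty suffix $u$ of $s'$ or $t'$. By (2),
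$$ssy\le sy\le s'y,\qquad t'y\le ty\le tty .$$
If $u$ is a suffix of $s$ or $t$, then $uy$ misses $(sy,ty)$, which contains $(s'y,t'y)$. If $s'=st$ and $u=vt$, with $v$ a nonempty suffix of $s$, apply (4) at the point $ty\in U$. It shows that $uy$ misses $(sty,tty)$, which contains $(s'y,t'y)$. In the remaining case, $t'=ts$ and $u=vs$ with $v$ a nonempty suffix of $t$, and we apply (4) at $sy$ in the same way.

(b) First note that $K(G)\cap U\subset C$. Indeed, by (2), a point of $K(G)\cap U$ equals $sy$ or $ty$ with $y\in U$. Its iterate $y$ is again in $K(G)\cap U$, so we can repeat the argument indefinitely.

This proves (b) at the root, where $U=[0,1]$. Assume (b) for $(s,t)$, and let $x\in K(G')\subset K(G)$. Some iterate of $x$ is a concatenation of blocks $s$ and $t$. This block sequence contains $stt$ or $tss$, since otherwise it would be constant or eventually alternating, and $x$ would be rational. So $x$ has an iterate of the form $stty$ or $tssy$. By (1),
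$$(st)^\infty\le stty\le\tfrac12\le tssy\le(ts)^\infty .$$
By (3), this iterate lies in $K(G')\cap U'\subset C'$. ∎

The lemma gives $C\subset K(G)\subset\bigcup_w wC$, a countable union of similar copies of $C$. Up to a countable set, $C$ is the attractor of the maps $s$ and $t$. The Moran–Hutchinson formula, applied to the interior of $U$, therefore gives
$$\dim_HJ(G)=d>0,\qquad\text{where}\quad 2^{-d|s|}+2^{-d|t|}=1. \tag{5}$$
Since $1\le2^{-d}+2^{-d|st|/2}$, we have $d\to0$ as $|st|\to\infty$.

## 3. Proof of Theorem 1

The three moves turn the gap $(st^\infty,ts^\infty)$ into
$$\mathrm L:\ \big((st)^\infty,\ ts^\infty\big),\qquad \mathrm M:\ \big(st(ts)^\infty,\ ts(st)^\infty\big),\qquad \mathrm R:\ \big(st^\infty,\ (ts)^\infty\big). \tag{6}$$
Let $G_k=(a_k,b_k)$ be the gaps along the path of $a$, so that $a_0=b_0=\frac12$. Comparing (6) with the rule for the path gives $a\le a_k$ for all $k$, by induction. By (3), the sequence $b_k=t_ks_k^\infty$ is nondecreasing. Call its limit $\beta$. Note also that $|s_kt_k|\to\infty$.

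**If $b\ge\beta$, the dimension is zero.** The hole $(a,b)$ contains every $G_k$, so $\dim_HJ(a,b)\le\dim_HJ(G_k)\to0$.

**If $b>\beta$, the set $J(a,b)$ is countable.** Suppose $x\in K(a,b)$. For each $k$ we have $x\in K(G_k)$, so by Lemma 3(b) some iterate of $x$ is a concatenation of $s_k$ and $t_k$. Both blocks occur infinitely often, so $x$ has an iterate $t_ks_ky$. Now
$$a<\tfrac12\le t_ks_ky\le b_k+2^{-|s_kt_k|},$$
and the right side is less than $b$ for large $k$. This is a contradiction, so $J(a,b)\subset\mathbb Q$.

**If $b<\beta$, the dimension is positive.** Suppose first that $b<\frac12$, and choose $m$ with $\langle01^m\rangle>b$. The set $C$ of the pair $(01^m,1)$ has positive dimension, and all its iterates lie above $b$.

Now let $b\ge\frac12$. By (5), it suffices to find a gap containing $(a,b)$. Choose $k$ with $b_k\le b<b_{k+1}$ and write $(s,t)=(s_k,t_k)$. The next move is not L, because L leaves $b_k$ unchanged.

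* If it is M, then $(st)^\infty\le a$ and $b<ts(st)^\infty$. Consider the pair $(s(ts)^m,ts)$, reached from $(s,t)$ by one L followed by $m$ moves R. Its gap has left endpoint $(st)^\infty$, and its right endpoint tends to $ts(st)^\infty$ as $m\to\infty$.
* If it is R, then $st(ts)^\infty<a$ and $b<(ts)^\infty$. Consider the pair $(st,t(st)^m)$, reached by one R followed by $m$ moves L. Its gap has right endpoint $(ts)^\infty$, and its left endpoint tends to $st(ts)^\infty$.

In both cases the gap contains $(a,b)$ for large $m$.

The last two bold statements give $\chi(a)=\beta$. The first and the last give the dimension criterion. ∎

## 4. Proof of Theorem 2

It remains to evaluate the limit in the notation of [GS]. No more dynamics is needed.

### Identifying the words

We use three textbook facts.

* **(F1)** Start from $\frac01,\frac11$ and repeatedly replace one of the two fractions $\frac pq,\frac{p'}{q'}$ by their mediant $\frac{p+p'}{q+q'}$. Each rational in $(0,1)$ is the mediant after exactly one finite sequence of choices, and it appears in lowest terms. This is the Stern–Brocot tree [GKP, §4.5].
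* **(F2)** The Sturmian substitutions $(0\mapsto0,\ 1\mapsto10)$ and $(0\mapsto01,\ 1\mapsto1)$ send balanced words to balanced words [Lo, Ch. 2].
* **(F3)** For coprime $p$ and $q$, the cyclically balanced words of length $q$ with $p$ ones are the rotations of a single word [Lo, Ch. 2].

Performing a sequence of moves from $(s,t)$ has the same result as performing it from $(0,1)$ and then substituting $0\mapsto s$, $1\mapsto t$. So concatenating sequences of moves corresponds to composing substitutions.

The moves L and R act on the fractions $|s|_1/|s|$ and $|t|_1/|t|$ as in (F1). Hence finite sequences of these two moves, starting at the root, correspond bijectively to rationals $r=p/q\in(0,1)$, where $p=|st|_1$ and $q=|st|$. One further move M gives $(S,T)=(st,ts)$. We claim that
$$(S,T)=(\omega_r^-,\omega_r^+).$$

By (F2) applied to $0101\cdots$, the word $S$ is cyclically balanced. By (F3), any cyclically balanced word $W$ with the same $p,q$ is a rotation of $S$, and so also of $T$. Apply (4) to the pair $(S,T)$ with $y=S^\infty$ and with $y=T^\infty$. This gives
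$$W^\infty\notin(S^\infty,TS^\infty),\qquad W^\infty\notin(ST^\infty,T^\infty).$$
Thus $W^\infty\le S^\infty$ if $W$ begins with 0, and $W^\infty\ge T^\infty$ if $W$ begins with 1. This proves the claim.

Cutting a sequence of moves after each M now shows that *the pairs $(S_n,T_n)$ with $n\ge1$ are exactly the pairs reached by an $n$-th move M.* The successive stretches of moves L and R encode $r_1,\dots,r_n$.

### Locating the path

Put $I(s,t)=(sts^\infty,st^\infty)$, the interior of $stU$. Applying $st$ to (1) gives the partition
$$I(s,t)=I(s,ts)\ \sqcup\ [(st)^\infty,st(ts)^\infty]\ \sqcup\ I(st,t). \tag{7}$$
Call these three pieces the *cells* of the children L, M and R. On each cell, the rule for the path selects the corresponding child. The middle cell contains $I(st,ts)$, so cells are nested down the tree. Therefore, *if $a$ lies in the cell of a pair, its path visits that pair.*

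For a pair reached by M, the converse holds by the rule itself. Hence
$$\text{the path of }a\text{ visits }(S_n,T_n)\iff a\in\Delta(r_1,\dots,r_n). \tag{8}$$
The nesting also gives
$$\Delta(r_1,\dots,r_{n+1})\subset\widetilde\Delta(r_1,\dots,r_n)\subset\Delta(r_1,\dots,r_n).$$

If the path has infinitely many moves M, it follows that $a$ falls under (C). If it has exactly $n\ge0$, then $a$ lies in some $\Delta(r_1,\dots,r_n)$ and in no $\Delta(r_1,\dots,r_n,r)$, so it falls under (A) or (B). The cases are therefore exhaustive.

### Evaluating the limit

**Case (A).** By (8), the path visits $(S_n,T_n)$, and there $a\le sts^\infty$. This inequality forces the move L, which changes neither $sts^\infty$ nor $ts^\infty$. So all later moves are L, and $\chi(a)=T_nS_n^\infty$.

**Case (B).** By (8), the path visits $(S_n,T_n)$ and afterwards uses only L and R. By (7), $a$ stays in the closure of $I(s_k,t_k)$, so $s_kt_ks_k^\infty\to a$. Each of L and R appends the same word to $st$ and to $ts$, and so preserves
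$$\delta(s,t):=\langle ts\rangle-\langle st\rangle=ts^\infty-sts^\infty .$$
Therefore
$$\chi(a)=a+\delta(S_n,T_n)=a+(1-2^{-Q_n})(\langle T_n\rangle-\langle S_n\rangle).$$

**Case (C).** Here $|a-\langle S_n\rangle|\le2^{-Q_n}\to0$. The path visits every $(S_n,T_n)$, so $\chi(a)=\lim T_nS_n^\infty=\lim\langle T_n\rangle$.

### The strict inequalities in (A)

We first show that, for every pair,
$$a\in I(s,t)\ \Longrightarrow\ ts^\infty<\chi(a)<tst^\infty. \tag{9}$$
The path of such an $a$ visits $(s,t)$. The later moves are not all L, since the rule would then give $a\le sts^\infty$ in the limit. They are not all R, since it would then give $a\ge st^\infty$.

By (1) and (6), the moves M and R strictly increase $ts^\infty$. This gives the left inequality. The number $tst^\infty$ always exceeds $ts^\infty$. It is unchanged by R, while L and M strictly decrease it, to $ts(st)^\infty$ and $tsst(ts)^\infty$ respectively. This gives the right inequality.

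Now let $n\ge1$, and let $(s,t)$ be the parent of $(S_n,T_n)=(st,ts)$. The interval in (A) is adjoined on the left by $I(s,ts)$, where (9) gives $\chi<ts(st)^\infty=T_nS_n^\infty$. It is adjoined on the right by $I(S_n,T_n)$, where (9) gives $\chi>T_nS_n^\infty$. Since $\chi$ is nondecreasing, the proof is complete. ∎

## 5. The sharp constant

The numerical bound of [GS] follows at once.

**Corollary 4.** $\displaystyle\min_{0<a<1/2}\big(\chi(a)-a\big)=\frac14\prod_{n\ge1}\big(1-2^{-2^n}\big)\approx0.175092$.

*Proof.* Put $\delta_n=\delta(S_n,T_n)$, so that $\delta_0=\frac14$. Since L and R preserve $\delta$, we have $\langle T_n\rangle-\langle S_n\rangle=\delta_{n-1}$. Hence $\delta_n=\frac14\prod_{j=1}^n(1-2^{-Q_j})$.

The difference $\chi(a)-a$ is at least $\delta_n$ in case (A), equals $\delta_n$ in case (B), and equals $\lim\delta_n$ in case (C). Since $Q_j\ge2^j$, the lower bound follows. Equality holds at the common point of the nested compact intervals $\widetilde\Delta(\frac12,\dots,\frac12)$. ∎

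## References

[GKP] R. Graham, D. Knuth and O. Patashnik, *Concrete Mathematics*, 2nd ed., Addison-Wesley, 1994.

[GS] P. Glendinning and N. Sidorov, The doubling map with asymmetrical holes, *Ergodic Theory Dynam. Systems* 35 (2015), 1208–1228. Theorem numbers refer to the arXiv source.

[H] J. Hutchinson, Fractals and self-similarity, *Indiana Univ. Math. J.* 30 (1981), 713–747.

[KSZ] V. Komornik, W. Steiner and Y. Zou, Unique double base expansions, *Monatsh. Math.* 204 (2024).

[LM] R. Labarca and C. G. Moreira, Essential dynamics for Lorenz maps on the real line and the lexicographical world, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 23 (2006), 683–694.

[Lo] M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press, 2002.

[S] N. Sidorov, Supercritical holes for the doubling map, *Acta Math. Hungar.* 143 (2014), 298–312.
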